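\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\K}{\Bbbk}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\fr}{\operatorname{Frac}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{On the isotropy group of a polynomial derivation in three variables}
\author{Claude}
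\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic zero. We prove that the automorphisms commuting with a derivation of $\K[x,y,z]$ with trivial kernel form an algebraic group. This fails in four or more variables, even without rational first integrals. We also characterize the derivations of $\K[x,y,z]$ whose isotropy group has infinite dimension, and the derivations of normal affine surfaces whose isotropy group is not algebraic.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero, $A$ an affine $\K$-domain and $D$ a $\K$-derivation of $A$. The \emph{isotropy} $\aut(D)$ is the group of $\K$-automorphisms of $A$ which commute with $D$. It is closed in the ind-group $\aut(A)$, and we ask when it is an algebraic group.

For $A=\K[x,y]$ this question of Levcovitz was studied by Baltazar and Pan \cite{BP}. Call a non-constant polynomial $f$ an \emph{eigenvector} of $D$ if $f$ divides $Df$, and let $e(D)$ be the number of square free eigenvectors, up to scalars. They prove that $\aut(D)$ is algebraic if $0<e(D)<\infty$ and some eigenvector is not equivalent to a polynomial in one variable \cite[Thm.~A(a)]{BP}. They also prove it when $e(D)=\infty$ and $\ker D=\K$, under a genus condition \cite[Thm.~D]{BP}, and they treat the case $\ker D\neq\K$. Pan \cite{Pa} then settled the question in two variables: the isotropy of $D\neq0$ is algebraic unless $D$ is locally nilpotent, in which case it has infinite dimension.

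Analogues of Pan's theorem are known for Danielewski-type surfaces (\cite{ABEG}, see \cite[\S2]{Ba}) and for certain Ore extensions \cite{BLM}. In three or more variables, the results we know of concern special classes of derivations, such as locally nilpotent \cite{St}, monomial \cite{MMS} or simple ones \cite{MPR}.

Our first theorem determines the numbers of variables to which the two criteria of \cite{BP} quoted above extend. Note that $e(D)<\infty$ implies $\ker D=\K$.

\begin{THM}\label{A}
a) If $n\leq3$ and $D$ is a derivation of $\K[x_1,\dots,x_n]$ with $\ker D=\K$, then $\aut(D)$ is an algebraic group.

b) For every $n\geq4$ there is a derivation $D$ of $\K[x_1,\dots,x_n]$ without rational first integrals such that $\aut(D)$ is not algebraic. It satisfies $0<e(D)<\infty$ and has an eigenvector which is not equivalent to a polynomial in one variable.
\end{THM}

The second is a three-variable counterpart of Pan's theorem, with no assumption on the kernel.

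\begin{THM}\label{B}
For a nonzero derivation $D$ of $\K[x,y,z]$ the following are equivalent:

a) $\aut(D)$ has infinite dimension, that is, its identity component is not an algebraic group;

b) there are a locally nilpotent derivation $\partial\neq0$ and a non-constant polynomial $h$ such that $[D,\partial]=0$ and $Dh=\partial h=0$.
\end{THM}

Both proofs use the answer to Levcovitz's question on an arbitrary normal affine surface. Suppose $\dim A=2$, put $C=\fr(\ker D)$, and suppose that $A\otimes_{\ker D}\overline C$ is $\overline C[u]$ or $\overline C[u^{\pm1}]$, where $Du=\lambda u$ and $\lambda\in\overline C^{\,*}$. A \emph{twist} of $D$ is an automorphism of $A$ which fixes $\ker D$ pointwise and sends $u$ to $cu$, with $c\in\overline C\setminus\K$. For instance, $(x,xy)$ is a twist of $y\partial_y$ on $\K[x^{\pm1},y^{\pm1}]$; compare \cite{PV}.

\begin{THM}\label{C}
Let $D\neq0$ be a derivation of a normal affine domain $A$ of dimension two.

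a) $\aut(D)$ is not algebraic if and only if $D$ is locally nilpotent or admits a twist.

b) $\aut(D)$ has infinite dimension if and only if $D$ is locally nilpotent.

c) If $A^*=\K^*$, and $A$ is factorial or has a nonzero locally nilpotent derivation, then $D$ admits no twist.
\end{THM}

On $\K[x,y,z]$ an isotropy group may be finite-dimensional without being algebraic (Example \ref{pell}). By Theorem \ref{A} this requires $\ker D\neq\K$. We do not classify these derivations.

Section 2 contains auxiliary lemmas. In Section 3 we prove the key fact: in dimension at most three, if $\aut(D)$ is not algebraic, then all elements of $A$ satisfy linear differential equations over one subfield of smaller transcendence degree. Theorems \ref{C}, \ref{A} and \ref{B} are proved in Sections 4, 5 and 6, respectively.

\section{Preparatory results}

Throughout, $A$ is a normal affine domain of dimension $n$, $X=\spec A$, $K=\fr A$, $D\neq0$ and $G=\aut(D)$. Results quoted from complex geometry are transferred to $\K$ by the Lefschetz principle.

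Subfields contain $\K$. A subfield $L\subset K$ is \emph{closed} if it is algebraically closed in $K$. An example is the field $C=\{f\in K;\ Df=0\}$. The ring $A\cap L$ is integrally closed in $L$, and it is finitely generated if $\td L\leq2$, by Zariski's theorem.

\subsection{Functions with bounded orbit}

The group $G$ is algebraic if and only if the orbit of every $f\in A$ spans a finite-dimensional space. Its dimension is the supremum of the dimensions of its algebraic subsets; see \cite{FK}.

Fix a polarized normal projective completion of $X$, let $\deg f$ be the degree of the polar divisor of $f\in K$, and put
\[K^b=\{f\in K;\ \sup\nolimits_{g\in G}\deg g(f)<\infty\},\qquad B=A\cap K^b.\]
Since $\deg$ is a Weil height, $K^b$ is a closed subfield. It does not change if $G$ is replaced by a subgroup of finite index. The ring $B$ consists of the elements of $A$ whose orbit spans a finite-dimensional space, so it is stable under $G$ and $D$. The group $G$ is algebraic if and only if $K^b=K$.

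\begin{rems}\label{easy}
a) A $G$-stable subfield of transcendence degree one lies in $K^b$, because automorphisms of a curve preserve degrees of functions.

b) If $L$ is closed, $G$-stable and of transcendence degree $n-1$, then the orbit of any $f\in A$ spans a finite-dimensional $L$-space. Indeed, $G$ permutes the finitely many places of $K/L$ where $A$ is not regular, so the orbit lies in a Riemann--Roch space.

c) If $p(D)f=0$ for some $0\neq p\in\K[T]$, then the orbit of $f$ lies in the kernel of $p(D)$ on $K$. This kernel has finite dimension over $C$.
\end{rems}

\subsection{The smallest field over which $D$ is linear}

A $\K$-subspace $V$ of a field is \emph{finite over} a subfield $L$ if $\dim_LLV<\infty$. We say that $D$ is \emph{locally finite over} $L$ if, for every $f\in A$, the span of the $D^mf$ is finite over $L$. We use the Wronskian criterion in the following form.

\smallskip
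(W) Let $L$ be algebraically closed in a field $M$ of finite transcendence degree, and let $e_1,\dots,e_r\in M$ be linearly independent over $L$. Then there are $L$-linear differential operators $\Theta_i$ on $M$ with $\Theta_i(e_j)=\delta_{ij}$.

\begin{lem}\label{F}
There is a smallest closed subfield $F\subset K$ over which $D$ is locally finite. It is stable under $G$ and $D$.
\end{lem}
\begin{proof}
Let $V$ be the smallest $D$-stable subspace containing $1$ and a given finite set of generators of $A$. By the Leibniz rule, $D$ is locally finite over a field if and only if $V$ is finite over it. Let $\U\supset K$ be algebraically closed of infinite transcendence degree.

\emph{Claim.} If $V$ is finite over two algebraically closed subfields $L_1,L_2$ of $\U$, then it is finite over $L_1\cap L_2$.

Replacing $L_i$ by the algebraic closure of a field of definition of the kernel of $L_i\otimes A\to\U$, we may assume $\td L_i<\infty$. Let $\Omega$ be the algebraic closure of $KL_1L_2$, and let $\mathcal V$ be the set of subspaces of $\Omega$ which are finite over both $L_i$. It is stable under sums and differential operators, because every $\K$-derivation of $\Omega$ is an $\Omega$-linear combination of derivations preserving $L_i$.

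Let $\mathcal G$ be the group generated by the two groups $\aut(\U/L_i)$. For $\sigma\in\mathcal G$ and $V'\in\mathcal V$ we have $\sigma V'\subset\sum_jc_jV''$, for some $V''\in\mathcal V$ and finitely many $c_j\in\U$. Indeed, this property is stable under composition. If $\sigma$ fixes $L_i$, it follows from $\sigma f=\sum\sigma(e_j)\Theta_j(f)$, where $(e_j)$ is a basis of $L_iV'$. In particular $\sigma V$ is finite over $\Omega$.

Choose $\sigma\in\mathcal G$ with $\td(\sigma\Omega/\Omega)$ maximal. Take $\tau\in\aut(\U/L_i)$ such that $\tau\sigma\Omega$ is free from $\Omega$ over $L_i$. Then
\[\td(\sigma\Omega/L_i)=\td(\tau\sigma\Omega/\Omega)\leq\td(\sigma\Omega/\Omega),\]
so $L_i\sigma\Omega$ and $\Omega$ are linearly disjoint over $L_i$. Take $f_j\in V$ such that the $\sigma f_j$ form a basis of $\Omega\,\sigma V$. For $f\in V$, the coefficients in $\sigma f=\sum a_j\sigma f_j$ then lie in both $L_i$. They are fixed by $\sigma$, so $f=\sum a_jf_j$. This proves the claim.

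Thus there is a smallest algebraically closed field over which $V$ is finite. It lies in $\overline K$ and is Galois stable, so it is the algebraic closure of a closed subfield $F\subset K$. As $K$ and $\overline F$ are linearly disjoint over $F$, the space $V$ is finite over $F$. By uniqueness $F$ is $G$-stable.

Finally, the image of $V$ under the embedding $\exp(tD)\colon K\to K((t))$ is finite over $F((t))$. By the claim, $\exp(tD)(a)$ is algebraic over $F((t))$ for all $a\in F$. It is therefore killed by every $F$-derivation of $K$, extended coefficientwise. Hence $Da\in F$.
\end{proof}

The letter $F$ will always denote this field.

\subsection{Finiteness lemmas}

\begin{lem}\label{sec}
Let $L$ be a closed subfield, $R=A\cap L$, and $E\subset K$ a finite-dimensional $L$-subspace.

a) If $\td L\leq1$, then $E\cap A$ is a finitely generated $R$-module.

b) If $L$ is the function field of a rational surface, is $G$-stable and is not contained in $K^b$, then $E\cap A$ has finite rank over $R$.
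\end{lem}
\begin{proof}
By Raynaud--Gruson flattening there are a smooth projective model $Y$ of $L$ and a proper birational map $X'\to X$ such that $X'\to Y$ is a flat morphism. Let $U$ be its image, an open set. After blowing up we may assume that $S=Y\setminus U$ is a divisor. By properness and flatness, a valuation ring of $L$ has its centre in $U$ if and only if it is the trace of a valuation ring of $K$ containing $A$. In particular $\OO(U)=R$.

By (W), there is $0\neq a\in A$ such that the coordinates of all elements of $E\cap A$, in a fixed basis of $E$, lie in $L\cap a^{-1}A$. Every prime divisor of $U$ is dominated by one of the normalization of $X'$. Hence $L\cap a^{-1}A\subset H^0(U,Z)$ for some divisor $Z$, and it suffices to prove the assertions for $H^0(U,Z)$. In case a) this is clear, as $U$ is affine or complete.

In case b) there is nothing to prove if $\td R=2$. Otherwise $S$ supports no big divisor. So a nef divisor supported on $S$ is orthogonal to all components of $S$. If $h\in R\setminus\K$, apply this to the polar divisor of $h$. We find that $h\colon Y\to\mathbb P^1$ is a morphism whose generic fibre lies in $U$, so $H^0(U,Z)$ has finite rank over $\K[h]$.

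Assume now $R=\K$. If the intersection form on the components of $S$ is negative definite, the negativity lemma bounds the poles along $S$ of the elements of $H^0(U,Z)$, and we are done. Otherwise $S$ supports a nonzero effective divisor of non-negative square. Its Zariski decomposition gives a nonzero effective nef divisor $N$ supported on $S$, which we take with coprime coefficients. We show that this forces $L\subset K^b$.

We have $N^2=0$ and $h^0(mN)=1$ for all $m\geq0$, so $K_Y\cdot N\geq0$ by Riemann--Roch. Let $p,q\colon Y'\to Y$ resolve the birational map defined by an element of $G$. The description of $U$ by valuations gives $p^{-1}U=q^{-1}U$. Hence $p^*N+q^*N$ is not big, and $p^*N$ and $q^*N$ are numerically proportional by the Hodge index theorem. Since $Y'$ is rational and $\OO(U)=\K$, they are proportional as divisors. Both have coprime coefficients, so $p^*N=q^*N$.

Contract successively the $(-1)$-curves orthogonal to $N$. We reach a surface $Y_0$ such that $N$ is the pull-back of a nef divisor $N_0$. The divisor $K_{Y_0}+3N_0$ is nef. Otherwise the cone theorem gives a $K_{Y_0}$-negative extremal curve orthogonal to $N_0$. It is not a $(-1)$-curve, so it is proportional to $N_0$, contrary to $K_{Y_0}\cdot N_0\geq0$. As in the proof of uniqueness of minimal models, this nefness, the invariance of $N_0$ and the negativity lemma show that $G$ acts biregularly on $Y_0$.

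Suppose the image of $G$ in $\mathrm{GL}(\operatorname{Pic}Y_0)$ is infinite. Then it has an element of infinite order, which is parabolic because it fixes $N_0$. By Gizatullin's theorem \cite{Gi}, a parabolic automorphism preserves a genus one fibration. The class of a fibre spans the only fixed isotropic line, so a multiple of $N$ moves, which is false. Hence $G$ fixes a very ample class, and $L\subset K^b$.
\end{proof}

The next lemma is related to results of Sch\"afke and Singer \cite{SS} on compatible differential and difference systems.

\begin{lem}\label{lat}
Let $L$ be a closed subfield of transcendence degree one, stable under $G$ and $D$, with $D|_L\neq0$. Suppose $D$ is locally finite over $L$. Then every finite-dimensional $G$-stable $L$-subspace $E\subset LA$ lies in $K^b$.
\end{lem}
\begin{proof}
Enlarging $E$, we may assume it is $D$-stable. It is then a meromorphic connection on the smooth projective curve with function field $L$, and $G$ acts compatibly on the curve and on the connection.

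Fix a set of representatives of $\K/\Z$ containing $0$. At each point, after a ramification of degree $(\dim E)!$, the formal connection splits uniquely into regular singular connections twisted by distinct exponentials. Each of these has a unique logarithmic lattice with exponents in the chosen set. The traces on $E$ of the sums of these lattices define a vector bundle, the Deligne--Malgrange lattice (\cite{Ma}, \cite[Ch.~3]{vdPS}).

The construction is intrinsic, so the bundle is $G$-equivariant. Hence, for $f\in E$, the polar divisors of its rational sections $g(f)$ all have the same degree. Their coordinates in a fixed basis thus have bounded degree.
\end{proof}

\begin{lem}\label{torus}
Let $L$ be closed of transcendence degree one, with $R=A\cap L\neq\K$. Let $T$ be a torus over $L$ acting faithfully on $A\otimes_RL$. Then the eigenvalues of any $g\in T(L)\cap\aut(A)$ are units in the integral closure $\widetilde R$ of $R$ in a splitting field of $T$. The algebraic subsets of $\aut(A)$ contained in $T(L)$ have bounded dimension.
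\end{lem}
\begin{proof}
Let $E$ be a finite-dimensional $T$-submodule generating the algebra $A\otimes_RL$. Such a $g$ is an automorphism of the finitely generated $R$-module $E\cap A$, whence the first assertion. As $g$ runs over an algebraic subset, its eigenvalues on the weight spaces of $E$ stay in a finite-dimensional subspace of $\widetilde R$. Such a subspace contains finitely many units up to scalars. These eigenvalues determine $g$, so the subset has dimension at most $\dim E$.
\end{proof}

\begin{lem}\label{unit}
Let $R$ be a factorial $L$-algebra with $R^*=L^*$. Let $\widetilde L/L$ be a quadratic extension such that $\widetilde R=R\otimes_L\widetilde L$ is a domain. If $u\in\widetilde R^*$ and $u\bar u$ is a norm from $\widetilde L$, then the class of $u$ in $\widetilde R^*/\widetilde L^*$ is a square.
\end{lem}
\begin{proof}
We may assume $u\bar u=1$ and $u\neq-1$. Since $1+u=u(1+\bar u)$, the ideal $(1+u)$ descends to an invertible ideal of $R$, which is principal. So $1+u=bp$ with $p\in R$ and $b\in\widetilde R^*$. Then $u=b/\bar b=b^2/(b\bar b)$, and $b\bar b\in L^*$.
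\end{proof}

By Tsen's theorem the norm condition always holds if $\td L=1$.

\section{Derivations with non-algebraic isotropy}

In this section $n\leq3$, and $v$ runs over the divisorial valuations of $K$, with value group $\Z$. For a finite-dimensional subspace $W\subset K$ containing $1$, put $d_v(W)=\max_{f\in W}(-v(f))$. Fix such a subspace $V_0\subset A$ which generates $A$, and put $V_m=\sum_{j\leq m}D^jV_0$. Let $\delta(v)=1$ if $d_v(V_0)>0$ and $\delta(v)=0$ otherwise, and let
\[\mu(v)=\max\Big(0,\ \sup_{f\in K^*}\big(v(f)-v(Df)\big)\Big)<\infty.\]
The functions $\delta$ and $\mu$ are $G$-invariant.

\begin{lem}\label{P}
There are a smooth projective model $Y$ of $K$, effective divisors $H$ and $P$ on it, and an integer $c\geq1$ such that, for all $v$ and $m$,
\[v(H)=d_v(V_0),\quad d_v(V_m)\leq v(H)+mv(P),\quad v(P)\leq c\,\delta(v)\mu(v).\]
\end{lem}
\begin{proof}
Start from a smooth projective model on which $V_0$ has no base points. This defines $H$, which we pull back to all higher models. By the theorems of Seidenberg for $n=2$ and of McQuillan and Panazzolo for $n=3$ (\cite{MP}, see also \cite{CS}), there is a higher projective model $Y_1$, with quotient singularities, on which the foliation defined by $D$ is log canonical. This means that the $\mathbb Q$-Cartier divisor $K_D=-\dv(D)$ on $Y_1$ satisfies
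\[v(K_D)\leq-\ord_vD+\epsilon(v)\]
for all $v$, where $\epsilon(v)$ is $0$ if the divisor of $v$ is invariant and $1$ otherwise. In particular $v(K_D)\leq\mu(v)$.

Cover $Y_1$ by finitely many charts $\spec R$ on which $H=\dv h$ and $\ell K_D=-\dv\varphi$, with $\ell\geq1$. On such a chart put $f=\varphi^{1/\ell}$, and let $R'$ be the integral closure of $R$ in $K(f)$. It is \'etale over $R$ in codimension one, so $\partial=D/f$ preserves $R'$. Choose $0\neq p\in R$ with $z=fp\in R'$. By noetherianity there is $j_0$ such that, for each $y\in\{z,p,h\}$, all the $\partial^jy$ lie in the ideal $(y,\partial y,\dots,\partial^{j_0}y)$ of $R'$.

Put $\psi_{y,j}=f^j\partial^j(y)/y$ and $\theta=Df/f=D\varphi/\ell\varphi$. Then
\[\psi_{y,1}=Dy/y,\qquad \psi_{y,j+1}=D\psi_{y,j}+(\psi_{y,1}-j\theta)\psi_{y,j}.\]
By induction $\psi_{y,j}\in K$ and $-v(\psi_{y,j})\leq j\mu(v)$ for every $v$. Let $P_0(v)$ be the maximum of $0$, $v(K_D)$ and the numbers $-v(\psi_{y,j})/j$, for all charts, all $y$ and $1\leq j\leq j_0$. Then $P_0\leq\mu$.

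Let $v$ be centred in $\spec R$. Extend $|\cdot|=e^{-v}$ to $K(f)$, and let $\rho$ be the maximum of $1$ and the $|\partial^j(y)/y|^{1/j}$, for $y\in\{z,p,h\}$ and $1\leq j\leq j_0$. Then $|\partial^jy|\leq\rho^j|y|$ for all $j\geq0$. By the Leibniz rule the same holds for $y=f$ and $y=1/h$. So $|\partial^jx|\leq\rho^j/|h|$ for $x\in V_0\subset h^{-1}R$. Now $D^mx=(f\partial)^mx$ is a sum of products $(\partial^{i_1}f)\cdots(\partial^{i_m}f)\,\partial^{i_0}x$ with $i_0+\dots+i_m=m$. Hence $|D^mx|\leq(|f|\rho)^m/|h|$, which gives $d_v(V_m)\leq v(H)+mP_0(v)$.

If $DV_0\subset V_0^{d+1}$, we also have $d_v(V_m)\leq v(H)+md\,v(H)$. The function $\min(P_0(v),d\,v(H))$ is built from finitely many $\mathbb Q$-Cartier divisors by taking maxima and minima. By principalization it is given by a $\mathbb Q$-divisor on a smooth model $Y$ above $Y_1$. Let $P$ be a positive multiple of this divisor with integer coefficients.
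\end{proof}

The next proof follows Iitaka's argument for varieties of log general type, with a correction term as in the adjoint divisors of \cite{PS}. The count of jets is of the kind used in \cite{BM}.

\begin{thm}\label{key}
If $n\leq3$ and $G$ is not algebraic, there is a closed subfield $L\neq K$, containing $F$ and $B$, such that the generic fibre of $K/L$ is rationally connected.
\end{thm}
\begin{proof}
Let $W\subset B$ be a finite-dimensional $G$-stable subspace containing $1$ and a transcendence basis of $B$. Take $Y,H,P$ as in Lemma \ref{P}. After blowing up, $\Delta=H_{\rm red}$ has simple normal crossings, and there is a divisor $N$ with $v(N)=d_v(W)$ for all $v$. The divisors $H$ and $\Delta$ are big.

For integers $r,t\geq1$, consider the rational $r$-canonical forms $\omega$ such that
\[\ord_v\omega\geq-r\big(\delta(v)+tc\,\delta(v)\mu(v)+t\,d_v(W)\big)\quad\text{for all }v.\]
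They form a finite-dimensional $G$-stable space, so their ratios lie in $K^b$. Since $(Y,\Delta)$ is log canonical, this space contains $H^0(Y,r(K_Y+\Delta+t(P+N)))$. As $K^b\neq K$, none of the divisors $K_Y+\Delta+t(P+N)$ is big.

The closed cone of movable curve classes is dual to the pseudo-effective cone \cite{BDPP}. So each of these divisors has non-positive degree on some movable class $\alpha_t$ of norm one. A limit point $\alpha$ of the $\alpha_t$, as $t\to\infty$, satisfies
\[(P+N)\cdot\alpha=0,\qquad K_Y\cdot\alpha\leq-\Delta\cdot\alpha<0.\]

We use slopes with respect to $\alpha$. Harder--Narasimhan filtrations exist, and reflexive tensor products of semistable sheaves are semistable \cite{GKP}. The first step $\FF$ of the filtration of $T_Y$ has slope $\sigma>0$. The bracket $\wedge^2\FF\to T_Y/\FF$ vanishes by comparison of slopes, so $\FF$ is a foliation. By \cite[Thm.~1.1]{CP}, a foliation whose minimal slope is positive has algebraic, rationally connected leaves. Let $L\neq K$ be the field of rational first integrals of $\FF$.

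Let $M=\OO_Y(H+m(P+N))$. Its degree $a=H\cdot\alpha>0$ does not depend on $m$. Put $\mathcal K_0=H^0(M)\otimes\OO_Y$. For $j\geq1$ let $\mathcal K_j$ be the saturated subsheaf which is generically the kernel of the map to the $(j-1)$-jets of $M$ along $\FF$. Let $r_j$ be the rank of $\mathcal K_j/\mathcal K_{j+1}$. By (W), $\sum r_j=\dim_LL\,H^0(M)$.

Outside a set of codimension two, $\mathcal K_j/\mathcal K_{j+1}$ embeds in $\operatorname{Sym}^j\FF^*\otimes M$, which is semistable of slope $a-j\sigma$. Quotients of $\mathcal K_0$ have non-negative degree, so $\sum r_j(a-j\sigma)\geq0$. For an integer $j_1\geq2a/\sigma$ this gives
\[\sum_{j>j_1}r_j\leq\sum_{j\leq j_1}r_j\leq\binom{j_1+n}{n}.\]
Thus $\dim_LL\,H^0(M)$ is bounded independently of $m$. Now $H^0(M)$ contains $V_m$ and $W^m$. Hence $D$ is locally finite over $L$, and the elements of $W$ are algebraic over $L$. So $L$ contains $F$ and $B$.
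\end{proof}

\begin{cor}\label{cod}
Suppose $n\leq3$ and $\td B=n-1$, and put $L=\fr B$. Then $L=K^b$, $D$ is locally finite over $L$, and $A\otimes_B\overline L$ is $\overline L[u]$ or $\overline L[u^{\pm1}]$.
\end{cor}
\begin{proof}
As $B\neq A$, both $K^b$ and the field of Theorem \ref{key} equal $L$. So $A\otimes_B\overline L$ is the ring of a smooth rational curve. Suppose this curve has at least three points at infinity. Consider the generators $u$ of $K\overline L/\overline L$ for which the points $u=0,1,\infty$ are at infinity. They form a finite set, permuted by all automorphisms extending elements of $G$. The coefficients of $\prod(T-u)$ are then $G$-invariant elements of $K$. They lie in $L$, which is absurd.
\end{proof}

\section{Derivations of affine surfaces}

\noindent{\bf Proof of Theorem \ref{C}.}
If $D$ is locally nilpotent, $G$ contains all the $\exp(fD)$ with $f\in\ker D$, so it has infinite dimension. A twist commutes with $D$, and the functions $c^mu$ are linearly independent over $\K$. So $G$ is not algebraic in this case either. From now on assume that $G$ is not algebraic.

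We first show that $\ker D\neq\K$. Assume the contrary. By Theorem \ref{key}, $\td F\leq1$. If $F=\K$, then Remark \ref{easy}c) and Lemma \ref{sec}a), applied to $C$, show that $G$ is algebraic. If $\td F=1$, then $A\cap F\neq\K$, since otherwise $D$ would be locally finite over $\K$ by Lemma \ref{sec}a). Hence $D|_F\neq0$, and $G$ is algebraic by Remark \ref{easy}b) and Lemma \ref{lat}. Both cases are contradictory.

Thus $C=\fr(\ker D)$ has transcendence degree one, and $B=\ker D$ by Remark \ref{easy}a). By Corollary \ref{cod}, $D$ is a locally finite derivation of $\overline C[u]$ or $\overline C[u^{\pm1}]$. Comparing the degrees of the $D^m(u^{\pm1})$, we get $Du=\lambda u+\beta$, with $\beta=0$ in the second case. If $\lambda=0$, then $D$ is locally nilpotent.

Otherwise we may assume $Du=\lambda u$. The set of eigenvalues of $D$ is $\mathbb N\lambda$ or $\Z\lambda$, so $\lambda^2$ is a $G$-invariant element of $C$. The kernel $G_0$ of $G\to\aut(B)$ consists of maps $u\mapsto cu$, which are points of a torus over $C$. Since $\aut(B)$ is algebraic, $G$ has finite dimension by Lemma \ref{torus}. This proves b).

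If $G/G_0$ is finite, some $c$ is not in $\K$, as $G$ is not algebraic. This is a twist. If $G/G_0$ is infinite, then $\lambda\in\K$ and $A=\bigoplus A_j$, where $A_j=\ker(D-j\lambda)$. Moreover $B$ is $\K[t]$ or $\K[t^{\pm1}]$. In the first case each $A_j$ is free of rank at most one over $B$, by Lemma \ref{sec}a). Its generator is preserved by $G$ up to scalars, so $G$ would be algebraic. In the second case, multiplication by $t^j$ on $A_j$ is a twist. This proves a).

For c), suppose $A^*=\K^*$ and $u\mapsto cu$ is a twist. By Lemma \ref{torus}, $c$ is a unit in the integral closure of $B$ in $\widetilde C=C(\lambda)$. So $\widetilde C/C$ is quadratic. We may choose $u$ with $A\otimes_B\widetilde C=\widetilde C[u^{\pm1}]$, and then $u\bar u\in C^*$ and $c\bar c=1$. If $A$ is factorial, this contradicts Lemma \ref{unit}.

In any case $\omega=d\log c\wedge d\log u$ is invariant under conjugation. It is thus a nonzero rational $2$-form on $X$, with at most simple poles on every model. On the normalization of $X$ in $K\widetilde C$, the unit $c$ is constant along each component of $\dv u$, so the residues of $\omega$ vanish. Hence $\omega$ is regular on the smooth locus of $X$. A nonzero locally nilpotent derivation would give an open cylinder $Q\times\A^1\subset X$. On it every nonzero regular $2$-form has a pole of order at least two along $Q\times\{\infty\}$, a contradiction. \qed

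\section{Derivations with $\ker D=\K$}

Let $A=\K[x,y,z]$, and compute degrees in $\mathbb P^3$. Then $K^b=\fr B$, and every factor of a nonzero element of $B$ lies in $B$. So $B$ is factorial. We write $L=K^b$. The ring $A_L=A\otimes_BL$ is factorial, and $A_L^*=L^*$.

\begin{pro}\label{two}
If $\td B=2$, then $B\cap\ker D\neq\K$.
\end{pro}
\begin{proof}
Assume $B\cap\ker D=\K$. We treat the two cases of Corollary \ref{cod}.

\emph{Case 1: $A\otimes_B\overline L=\overline L[u]$.} Then $A_L$ is a polynomial ring over $L$, so $B$ is the kernel of a locally nilpotent derivation $\partial$. In three variables the ideal $B\cap\partial A$ of $B$ is principal \cite{DK}. Choose $y\in A$ such that $\partial y$ generates it. Then $A_L=L[y]$ and $A\cap(Ly+L)=By+B$. Hence, for $g\in G$, we have $g(y)=a_gy+b_g$ with $a_g\in\K^*$ and $b_g\in B$. Local finiteness over $L$ gives $Dy=\alpha y+\beta$ with $\alpha,\beta\in B$. The relation $gDy=Dg(y)$ yields $g(\alpha)=\alpha$ and
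\[(D-\alpha)b_g=g(\beta)-a_g\beta.\]
The right side stays in a finite-dimensional space. The kernel of $D-\alpha$ on $L$ has dimension at most one over $C\cap L$. This closed field has transcendence degree at most one and meets $A$ in $\K$. By Lemma \ref{sec}a), the kernel of $D-\alpha$ on $B$ is finite-dimensional. So the $b_g$ span a finite-dimensional space and $y\in B$, which is absurd.

\emph{Case 2: $A\otimes_B\overline L=\overline L[u^{\pm1}]$.} Since $A_L^*=L^*$, the two points at infinity are conjugate over a quadratic extension $\widetilde L=L(\sqrt d)$, with $d\in B$ square free. We have $A\otimes_B\widetilde L=\widetilde L[u^{\pm1}]$ and $u\bar u\in L^*$. Each $g\in G$ has a unique extension to $K\widetilde L$ which fixes both points. It commutes with conjugation, and $g(u)=c_gu$ with $c_g\in\widetilde L^*$.

As $g(d)\in\K^*d$, the group $G$ acts locally finitely on $\widetilde B=B[\sqrt d]$. The closure $\Gamma$ of its image in $\aut(\widetilde B)$ is a linear algebraic group, which commutes with conjugation and with $D$ on $\widetilde L$. Passing to a subgroup of finite index in $G$, we may assume $\Gamma$ connected.

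Let $\Gamma_1\subset\Gamma$ be a copy of $\Ga$ or a torus, and put $M=\widetilde L^{\Gamma_1}$. By Rosenlicht's cross-section theorem, the ring $O\subset\widetilde L$ of the generic $\Gamma_1$-orbit is $M[t]$ or $M[t_1^{\pm1},\dots,t_r^{\pm1}]$, with the standard action. It contains $\widetilde B$. Choose $0\neq b\in\widetilde B$ with $A\widetilde B_b=\widetilde B_b[u^{\pm1}]$. The $g(b)$ generate a nonzero $\Gamma$-stable ideal of $\widetilde B$, hence the unit ideal of $O$. So $\spec(AO)$ is a $\Gm$-torsor over $\spec O$, trivialized by $g(u)$ where $g(b)\neq0$. As $O$ is factorial, we may rescale $u$ so that
\[AO=O[u^{\pm1}].\]

Suppose $\Gamma_1=\Ga$. Then $u\bar u\in O^*=M^*$. Conjugation is not trivial on $M$, for otherwise it would be a translation of order two in $t$. Since $\td M=1$, the element $u\bar u$ is a norm from $M$ by Tsen's theorem. This contradicts Lemma \ref{unit}.

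Hence $\Gamma$ is a torus, and we take $\Gamma_1=\Gamma$. Both $G$ and $D$ preserve $O$ and $AO$. Each $c_g$ is a unit of $O$, hence a semi-invariant of $\Gamma$. Let $w\in O$ be the coefficient of $u$ in $Du$. From $gDu=Dg(u)$ we get
\[Dc_g/c_g=g(w)-w.\]
The left side lies in $M$, while the right side is a Laurent polynomial without constant term. So $Dc_g=0$.

On the normalization of $X$ in $K\widetilde L$, the divisors of the functions $g^m(u)\in\K^*c_g^mu$ have bounded multiplicities. Hence $c_g$ is a unit there. Its trace and norm lie in $B\cap\ker D=\K$, so $c_g\in\K^*$. Then $g(u+\bar u)=c_g(u+\bar u)$ for all $g$. Thus $u+\bar u\in K^b=L$, which is absurd.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}a).}
The case $n=1$ is trivial, and $n=2$ follows from Theorem \ref{C}. Let $n=3$ and suppose $G$ is not algebraic. By Proposition \ref{two}, $\td L\leq1$. Subfields of $K$ of transcendence degree two are rational by Castelnuovo's theorem, so Lemma \ref{sec}b) applies to those which are closed and $G$-stable.

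\emph{Step 1: $C=\K$.} If $\td C=1$, then $C=L=\fr B$ by Remark \ref{easy}a), contrary to $\ker D=\K$. If $\td C=2$, then $G$ is algebraic by Remark \ref{easy}b) and Lemma \ref{sec}b).

\emph{Step 2: $F=L$ and $\td L=1$.} By Theorem \ref{key}, $\td F\leq2$. Suppose $\td F=2$. By Lemma \ref{sec}b), $D$ is locally finite over $\fr(A\cap F)$. By the minimality of $F$, the ring $A\cap F$ is a normal affine domain of dimension two. It is stable under $G$ and $D$, and Theorem \ref{C} gives $A\cap F\subset B$, a contradiction. If $F=\K$, then $G$ is algebraic by Step 1 and Remark \ref{easy}c). So $\td F=1$, and $F=L$ by Remark \ref{easy}a).

By Lemma \ref{lat}, it now suffices to find a finite-dimensional $G$-stable $L$-subspace of $A_L$ which is not contained in $L$.

\emph{Step 3: the Galois group.} The algebra $A_L$ is generated by a finite-dimensional differential module over $L$. Let $\mathcal R$ be its Picard--Vessiot ring and $\mathbf H$ its Galois group \cite[Ch.~1, 2]{vdPS}. The constants of $\mathcal R\otimes_LA_L$ form an affine $\K$-algebra $A'$ with an action of $\mathbf H$, and
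\[\mathcal R\otimes_\K A'=\mathcal R\otimes_LA_L,\qquad A_L=(\mathcal R\otimes_\K A')^{\mathbf H}.\]
The surface $Z=\spec A'$ becomes isomorphic to $\spec A_L$ over $\overline L$. So it is smooth and irreducible, with trivial canonical bundle. Its rational $\mathbf H$-invariants lie in $C=\K$. By Rosenlicht's theorem $\mathbf H^0$ has a dense orbit on $Z$.

Put $\Lambda=(A_L\otimes\overline L)^*/\overline L^{\,*}\cong A'^*/\K^*$. Units of $A'$ are semi-invariants of $\mathbf H^0$, and distinct classes have distinct characters. Independent classes are therefore algebraically independent, so $\Lambda$ is free of rank at most two.

\emph{Step 4: the case $\Lambda\neq0$.} Consider the group of automorphisms of $A_L\otimes\overline L$ which extend elements of $G$. It contains $\operatorname{Gal}(\overline L/L)$ as a normal subgroup. If its image in $\mathrm{GL}(\Lambda)$ is finite, the span of the orbit of a nontrivial class descends to the required subspace of $A_L$.

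Otherwise $\Lambda\cong\Z^2$, and the finite image of the Galois group has infinite centralizer in $\mathrm{GL}_2(\Z)$. So that image lies in $\{\pm1\}$. If it is trivial, Hilbert's Theorem 90 and $A_L^*=L^*$ give $\Lambda=0$. If not, all classes are represented over one quadratic extension of $L$. They are all squares by Lemma \ref{unit}, which is impossible.

\emph{Step 5: the case $\Lambda=0$.} By uniqueness of Picard--Vessiot rings, each $g\in G$ extends to a differential automorphism of $\mathcal R\otimes_LA_L$ preserving $\mathcal R$. This extension induces an element of the normalizer $\mathbf N$ of the image of $\mathbf H$ in $\aut(A')$. If $W\subset A'$ is finite-dimensional and $\mathbf N$-stable, then $(\mathcal R\otimes W)^{\mathbf H}$ is a $G$-stable subspace of $A_L$ of dimension $\dim W$. So we only need such a $W$ with $\dim W\geq2$.

The surface $Z$ has a volume form $\omega$, unique up to a scalar. Let $\mathfrak h$ be the Lie algebra of vector fields on $Z$ defined by $\mathbf H$. The span of $1$ and the functions $\omega(\xi,\eta)$, for $\xi,\eta\in\mathfrak h$, is $\mathbf N$-stable. We are done unless all these functions are constant.

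In that case the dense orbit provides $\xi,\eta\in\mathfrak h$ with $\omega(\xi,\eta)=1$. Every $\zeta\in\mathfrak h$ equals $\omega(\zeta,\eta)\xi+\omega(\xi,\zeta)\eta$. So the image of $\mathbf H^0$ has dimension two and acts transitively, with finite stabilizers. Since $\Lambda=0$ it has no nontrivial character, so it is $\Ga^2$ acting on $\A^2$ by translations. Then $W=\{f\in A';\ \mathfrak hf\subset\K\}$ is $\mathbf N$-stable of dimension three. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{A}b).}
Choose $c,c_5,\dots,c_n\in\K$ such that $1,c,c_5,\dots,c_n$ are linearly independent over $\mathbb Q$. On $\K[x,z,y_1,y_2,x_5,\dots,x_n]$ define
\begin{align*}
D={}&(x^2-1)\partial_x+\partial_z+\big(cy_1+(x^2-1)zy_2\big)\partial_{y_1}\\
&+\big(zy_1+(c-x)y_2\big)\partial_{y_2}+\sum\nolimits_{i\geq5}c_ix_i\partial_{x_i}.
\end{align*}
Let $g$ be the automorphism which fixes $x$ and the $x_i$, and satisfies
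\[g(z)=z+1,\quad g(y_1)=xy_1+(x^2-1)y_2,\quad g(y_2)=y_1+xy_2.\]
Put $s=\sqrt{x^2-1}$ and $y_\pm=y_1\pm sy_2$. Then
\[Dy_\pm=(c\pm zs)y_\pm,\quad D(x\pm s)=\pm s(x\pm s),\quad g(y_\pm)=(x\pm s)y_\pm.\]
Thus $g$ commutes with $D$. Its iterates have unbounded degree, so $\aut(D)$ is not algebraic.

Put $t=s/(x+1)$. Then $Dt=t$, $s=2t/(1-t^2)$ and $\K(x,s)=\K(t)$. Recall the Kolchin--Ostrowski criterion: adjoining indeterminates $w_i$ with $Dw_i=a_iw_i$ to a differential field creates new constants only if a nontrivial integer combination of the $a_i$ is a logarithmic derivative in that field. So the constants of $\K(z,t)$ are $\K$. A rational first integral of $D$ would then give $f\in\K(z,t)^*$ and integers $a,b,m_i$, not all zero, with
\[Df/f=(a-b)zs+(a+b)c+\sum m_ic_i.\]
The residue at $t=1$ is an integer on the left and $(b-a)z$ on the right, so $a=b$. If $f_0(z)t^j$ is the leading term of $f$ at $t=\infty$, then $j+f_0'/f_0=2ac+\sum m_ic_i$. Letting $z\to\infty$ contradicts the choice of $c$ and the $c_i$.

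By Darboux's theorem, $e(D)<\infty$. The eigenvector $y_1^2-(x^2-1)y_2^2$ is irreducible and its zero set is singular. So it is not equivalent to a polynomial in one variable. \qed

\section{Derivations with nontrivial kernel}

\noindent{\bf Proof of Theorem \ref{B}.}
If b) holds, then $G$ contains $\exp(p(h)\partial)$ for every $p\in\K[T]$, which gives a).

Both conditions are invariant under extension of the algebraically closed ground field, so for the converse we may take $\K=\mathbb C$. Assume that a) holds and b) fails. In particular $D$ is not locally nilpotent.

\emph{Step 1: the stabilizer $G_h$ of any $h\in\ker D\setminus\K$ has finite dimension.} Let $L$ be the algebraic closure of $\K(h)$ in $K$, and put $R=A\cap L\subset\ker D$. Apply Theorem \ref{C}b) to $A\otimes_R\overline L$, over the field $\overline L$. The identity component $T$ of the isotropy of $D$ on this surface is a linear algebraic group. It is Galois stable, hence defined over $L$.

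By the theorems of Tsen and Steinberg, $T$ has a Borel subgroup defined over $L$. If $T$ is not a torus, it therefore contains $\Ga$ over $L$. Multiplying the generator of this subgroup by a suitable element of $R$, we obtain a derivation $\partial$ as in b). So $T$ is a torus. Every irreducible algebraic subset of $G_h$ through the identity lies in $T(L)$, and Lemma \ref{torus} applies.

\emph{Step 2: the surface $S=\spec(\ker D)$.} Orbits of elements of $B$ have finite dimension, so Step 1 gives $B\cap\ker D=\K$. By Proposition \ref{two}, $\td K^b\leq1$. If $C$ had a $G$-stable subfield of transcendence degree one, Remark \ref{easy}a) would give $\K\neq B\subset C$. So there is no such subfield. Since $\ker D\neq\K$ by Theorem \ref{A}, it follows that $S$ is a surface with function field $C$. It is normal and rational, and has only constant units.

By Step 1 the kernel of $G\to\aut(S)$ has finite dimension. So $\aut(S)$ has infinite dimension, and the image $\overline G$ of $G$ is uncountable. A normal affine surface whose automorphism group has infinite dimension admits a nontrivial $\Ga$-action \cite{PZ}. Let $\partial_0\neq0$ be a locally nilpotent derivation of $\ker D$.

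By results of Cantat and Urech \cite{Ur}, a subgroup of the plane Cremona group without loxodromic elements has bounded degree, preserves a fibration, or is a torsion group. In the last case it embeds in $\mathrm{GL}_{48}(\mathbb C)$, so it is countable by the Jordan--Schur theorem. All three possibilities have been excluded for $\overline G$, which therefore contains a loxodromic element. A loxodromic automorphism of a normal affine surface with trivial quasi-Albanese variety preserves no curve \cite[Cor.~10.2]{Ab}. Hence every proper $G$-stable closed subset of $S$ is finite.

\emph{Step 3: lifting $\partial_0$.} Consider the smooth open subsets of $S$ over which $X$ is the complement of a divisor $\Sigma$ in a smooth projective family of curves, in such a way that the union $\Sigma'$ of $\Sigma$ and the zero set of $D$ is finite and \'etale over the base. Their union $S_0$ is nonempty and $G$-stable, so $S\setminus S_0$ is finite.

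Put $Q=\fr(\ker\partial_0)$. The generic orbit of $\partial_0$ is a line $\spec Q[s]$, and it lies in $S_0$. Over $\spec\overline Q[s]$ the divisor $\Sigma'$ splits into disjoint sections, and we get a smooth family of pointed curves over $\A^1$. The punctured fibre is not $\A^1$, because $D$ is not locally nilpotent. The family is trivial. For hyperbolic fibres this holds because Teichm\"uller space is a bounded domain, and for the fibre $\Gm$ because $\operatorname{Pic}\A^1=0$.

In a trivialization, the quotient of $D$ by its restriction to the fibre $s=0$ is a unit outside $\Sigma'$, so it does not depend on $s$. Thus $\partial_s$ is a locally nilpotent derivation of $A\otimes_{\ker\partial_0}\overline Q$ which commutes with $D$. The automorphism group of the pointed fibre is finite or $\Gm$, so every morphism from $\A^1$ to it is constant. Hence $\partial_s$ does not depend on the trivialization, and it is defined over $Q$.

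Multiplying $\partial_s$ by a suitable element of $\ker\partial_0$, we obtain a nonzero locally nilpotent derivation of $A$ which commutes with $D$. It kills the ring $\ker\partial_0\subset\ker D$, which is not $\K$. So b) holds, a contradiction. \qed

\begin{exa}\label{pell}
Let $D=(x^2-1)y_2\partial_{y_1}+y_1\partial_{y_2}$ on $\K[x,y_1,y_2]$. In the notation of the proof of Theorem \ref{A}b), $Dy_\pm=\pm sy_\pm$. The automorphism $y_\pm\mapsto(x\pm s)y_\pm$ commutes with $D$, so $\aut(D)$ is not algebraic.

Let $\partial$ be a locally nilpotent derivation commuting with $D$. Then $D(\partial y_+/y_+)=\partial s\in C(s)$. Since $D$ acts on $C(s)(y_+)$ as $sy_+\,d/dy_+$, this forces $\partial s=0$. So $\partial y_\pm$ has eigenvalue $\pm s$ and is divisible by $y_\pm$ in $\K(x,s)[y_+,y_-]$. Local nilpotence gives $\partial=0$. By Theorem \ref{B}, $\aut(D)$ has finite dimension.
\end{exa}

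\end{document}
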